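\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Const}{C_{\sharp}}
\newcommand{\srb}{\mu_{\scriptscriptstyle\mathrm{SRB}}}
\newcommand{\mme}{\mu_{\scriptscriptstyle\mathrm{BM}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Resonances of Anosov surface maps]{A short route to the Ruelle--Pollicott resonances of Anosov surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

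\begin{abstract}
Butterley, Kiamari and Liverani located the spectrum of a two dimensional Anosov diffeomorphism acting on one forms. They deduced that the measure of maximal entropy mixes faster than $e^{-n\htop}$. We give short proofs of both results. The first is obtained by mollifying the eigenvectors, which also yields the equality of spectra that they conjectured, with multiplicities. The second follows by Fourier series from the exponential mixing of the SRB measures, and holds for $\cC^2$ observables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since \cite{BKL02,GL06} it has been known that the transfer operators of a smooth Anosov diffeomorphism are quasi-compact on suitable spaces of distributions. Their eigenvalues, the Ruelle--Pollicott resonances, govern the asymptotics of correlations, but they are usually hard to locate.

The measure of maximal entropy on a surface is an exception. Baladi \cite{Ba} proved, by means of dynamical determinants, that its correlations decay at a rate strictly smaller than $e^{-\htop}$. Forni \cite{Fo} independently obtained the bound $n^2e^{-n\htop}$ by a cohomological argument. Butterley, Kiamari and Liverani then explained the phenomenon \cite[Theorems 5.10 and 5.12]{BKL}: every resonance on one forms comes from functions, from two forms, or from cohomology. Their idea is to use the fact that the pushforward commutes with the exterior derivative. To exploit it they compute the de Rham cohomology of the Banach spaces, through a Poincar\'e lemma with anisotropic estimates and a comparison with \v Cech cohomology. Galli \cite{Ga} extended this method to higher dimensions.

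We keep the commutation and dispense with that computation. The generalised eigenspaces form a finite dimensional complex, as in the work of Dang and Rivi\`ere on flows \cite{DR}. In such a complex a limit of exact elements is exact. It is therefore enough to approximate an eigenvector by smooth exact forms, \emph{with no estimate on their primitives}, and ordinary convolution does this.

In section \ref{sec:setting} we state the results and the standard facts on which they rest. No lemma of \cite{BKL} is used.

In section \ref{sec:spectrum} we prove the spectral theorem. The routine bound on the essential spectral radius is proved, for completeness, in Appendix \ref{app}.

In section \ref{sec:mme} we prove the mixing estimate. The proof is independent of section \ref{sec:spectrum} and involves no transfer operator for the measure of maximal entropy.

Section \ref{sec:comp} compares the arguments with the earlier ones.

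\section{Anosov maps on surfaces}\label{sec:setting}

Let $f$ be a transitive $\cC^\infty$ Anosov diffeomorphism of a compact connected surface. By the Franks--Newhouse theorem \cite{Fr,Ne} the surface is homeomorphic, hence diffeomorphic, to $\bT^2=\bR^2/\bZ^2$. We transport $f$ by a diffeomorphism and work on the flat torus; this changes the norms below only into equivalent ones. We write $\Const$ for constants that do not depend on the time $n$, and fix $\lambda>1$ such that $\|Df^n|_{E^s}\|+\|Df^{-n}|_{E^u}\|\le\Const\lambda^{-n}$.

The same theorem gives a hyperbolic matrix $A\in GL(2,\bZ)$ and a homeomorphism $\Psi$ with $f\circ\Psi=\Psi\circ A$. Both $\Psi$ and $\Psi^{-1}$ are H\"older \cite[\S19.1]{KH}, say with exponent $\gamma\in(0,1)$. The eigenvalues of $A$ have moduli $e^{\pm\htop}$, and the measure of maximal entropy $\mme$ is the image of Lebesgue measure under $\Psi$.

\begin{thm}\label{thm:mixing}
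There are $C>0$ and $\kappa\in(0,1)$ such that, for all $g,h\in\cC^2$ and $n\in\bN$,
\[
\left|\int g\circ f^n\, h\,d\mme-\int g\,d\mme\int h\,d\mme\right|\le C\|g\|_{\cC^2}\|h\|_{\cC^2}\,e^{-n\htop}\kappa^n .
\]
\end{thm}

This is \cite[Theorem 5.10]{BKL}, where the number of derivatives is left unspecified. The spectral theorem requires some notation.

\subsection{The operators}
The pushforward $f_*=(f^{-1})^*$ acts on complex $\ell$-forms, $\ell\in\{0,1,2\}$, and on currents, that is, forms with distributional coefficients. It commutes with $d$. On two forms it is the operator $\cL h=(h/\det Df)\circ f^{-1}$ applied to the coefficient.

We identify the de Rham cohomology $H^\ell$ with the constant $\ell$-forms. The class $[\omega]$ of a closed form or current is obtained by averaging its coefficients. Thus a smooth closed form is exact if and only if its average vanishes. The induced map $f_\sharp$ on $H^\ell$ satisfies
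\begin{equation}\label{eq:class}
[f_*\omega]=f_\sharp[\omega]
\end{equation}
for all closed currents.\footnote{For smooth closed $\eta$ of complementary degree, Stokes' formula gives $\int\omega\wedge\eta=\int[\omega]\wedge[\eta]$. Both sides of \eqref{eq:class} therefore have the same pairing with $f_\sharp[\eta]$, namely $\deg f\int\omega\wedge\eta$.}
Its eigenvalue is $1$ on $H^0$ and $\deg f=\pm1$ on $H^2$. Since $f$ is conjugate to $A$, on $H^1$ it has two real eigenvalues $\xi_\pm$ with $|\xi_\pm|=e^{\pm\htop}$.

\subsection{The Banach spaces and the main result}
We use the spaces of \cite{BKL}. They go back to \cite{GL06} and, for forms, to \cite[Section 3]{GLP}. Fix a large integer $r$ and let $\Sigma$ be the family of admissible leaves. These are short curves of comparable lengths, bounded in $\cC^r$ and tangent to a stable cone field. Each $W\in\Sigma$ has a prolongation $\widetilde W$, by a definite amount at both ends, with the same bounds. For an integer $p\ge0$ and a real $q>0$ with $p+q<r-1$, set
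\begin{equation}\label{eq:norm}
\|\omega\|_{p,q}=\max_{0\le k\le p}|\omega|_{k,q},\qquad
|\omega|_{k,q}=\max_{|\alpha|=k}\ \sup_{W\in\Sigma}\ \sup_{\|\vf\|_{\cC^{q+k}}\le1}\left|\int_W\vf\,\partial^\alpha\omega\right| .
\end{equation}
Here $\vf$ is compactly supported in $W$, and both $\partial^\alpha$ and the arc length integral act on the coefficients of $\omega$.\footnote{Lie derivatives along general vector fields give an equivalent norm, by the Leibniz rule; see \cite[Lemma 3.2]{GL06}. The references normalise $\Sigma$ in slightly different ways. Any of them will do, since only the properties listed here are used.}
The space $\cB^{p,q,\ell}$ is the completion of the smooth $\ell$-forms. It is a finite product of copies of the scalar space of \cite{GL06}. We use three facts from that paper.

\begin{enumerate}
\item[(F1)] \emph{Covering} \cite[Lemma 3.3]{GL06}. For $W\in\Sigma$ and $n\ge1$, the curve $f^{-n}W$ is covered with bounded overlap by leaves $V_i\subset f^{-n}\widetilde W$. There are functions $\chi_i$, compactly supported in $V_i$, with $\|\chi_i\|_{\cC^r}\le\Const$ and $\sum_i\chi_i=1$ on $f^{-n}W$.
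\item[(F2)] \emph{Embeddings} \cite[Proposition 4.1 and Lemma 2.1]{GL06}. The space $\cB^{p,q,\ell}$ injects continuously into the currents and, if $p\ge1$, compactly into $\cB^{p-1,q+1,\ell}$.
\item[(F3)] \emph{SRB mixing} \cite[Theorem 2.3]{GL06}. There is $\theta\in(0,1)$ such that, for smooth $h$ and for $\phi\in\cC^\gamma$,
\[
\left|\int h\,\phi\circ f^n\,dx-\int h\,dx\int\phi\,d\srb\right|\le\Const\theta^n\|h\|_{1,\gamma}\|\phi\|_{\cC^\gamma}.
\]
The same holds for $f^{-1}$, with its own leaves and its own SRB measure $\srb^-$.
\end{enumerate}

It is immediate from \eqref{eq:norm} that $d$ is bounded from each of the spaces
\[
\cB^0=\cB^{p+1,q-1,0},\qquad \cB^1=\cB^{p,q,1},\qquad \cB^2=\cB^{p-1,q+1,2}
\]
to the next. Let $m_\ell(z)$ be the algebraic multiplicity of $z$ as an eigenvalue of $f_*$ on $\cB^\ell$, and $b_\ell(z)$ its multiplicity for $f_\sharp$ on $H^\ell$.

\begin{thm}\label{thm:main}
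Let $\ve>0$. If $p$ and $q$ are large enough, then:
\begin{enumerate}
\item[(a)] On each $\cB^\ell$ the essential spectral radius of $f_*$ is smaller than $\ve$.
\item[(b)] The numbers $1$ and $\deg f$ are simple eigenvalues of $f_*$ on $\cB^0$ and $\cB^2$, respectively. The rest of these two spectra lies in $\{|z|<\kappa\}$ for some $\kappa<1$.
\item[(c)] For all $|z|\ge\ve$,
\[
m_1(z)=b_1(z)+\bigl(m_0(z)-b_0(z)\bigr)+\bigl(m_2(z)-b_2(z)\bigr).
\]
\end{enumerate}
Moreover $\xi_\pm\in\sigma_{\cB^1}(f_*)$, $1\notin\sigma_{\cB^1}(f_*)$ and, in the region $\{|z|\ge\ve\}$,
\begin{equation}\label{eq:spectra}
\sigma_{\cB^1}(f_*)=\{\xi_+,\xi_-\}\cup\bigl(\sigma_{\cB^0}(f_*)\setminus\{1\}\bigr)\cup\bigl(\sigma_{\cB^2}(f_*)\setminus\{\deg f\}\bigr).
\end{equation}
\end{thm}

\begin{rem}
Note that $\sigma_{\cB^2}(f_*)=\sigma_{\cB^{p-1,q+1,0}}(\cL)$. If $A$ has positive eigenvalues, then $\xi_\pm=e^{\pm\htop}$ and $\deg f=1$. This sign convention is implicit in \cite[Theorem 5.12]{BKL}, whose first inclusion is to be read with the point $1$ removed. Thus Theorem \ref{thm:main} contains that result, and \eqref{eq:spectra} is the equality conjectured in \cite[Remark 5.13]{BKL}.
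\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:spectrum}

\subsection{Essential and peripheral spectrum}
Let $\Lambda=\|Df^{-1}\|_\infty^3$. A crude form of the usual Lasota--Yorke argument, given in Appendix \ref{app}, yields the following.

\begin{lem}\label{lem:ess}
The operator $f_*$ is bounded on $\cB^{p,q,\ell}$. If $p\ge1$, its essential spectral radius is at most $\Lambda\lambda^{-\min\{p,q\}}$.
\end{lem}

Decreasing $\ve$ only strengthens the theorem, so we assume $\ve<e^{-\htop}$. We take $p,q$ with $\Lambda\lambda^{1-\min\{p,q\}}<\ve$. This gives (a).

\begin{proof}[Proof of \textup{(b)}]
Let $T$ be either $f_*$ on $\cB^0$ or $(\deg f)f_*$ on $\cB^2$; the latter is the pushforward of densities. By (F3), for smooth $h$ the distributions $T^nh$ converge to the constant $\int h\,d\srb^-$ in the first case, and to $(\int h\,dx)\,\srb$ in the second.

Let $Q$ be the spectral projector of $T$ for $\{|z|\ge1\}$. Its range $F$ is finite dimensional by (a), so by density each element of $F$ is $Qh$ for some smooth $h$. Since $T^n(h-Qh)\to0$, the powers of $T|_F$ converge to an operator of rank one. But a matrix whose powers converge, and which has no eigenvalue in the open unit disc, is the identity. Hence $T|_F$ is the identity and $\dim F=1$.
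\end{proof}

\subsection{Mollifying the eigenvectors}
Let $\Pi$ be the spectral projector of $f_*$ for $\{|z|\ge\ve\}$, on any of the three spaces, and let $\cE^\ell=\Pi\cB^\ell$. These spaces are finite dimensional and $f_*$ is invertible on them. Since $d$ intertwines the resolvents, $d\,\Pi=\Pi\,d$.

Let $R_\delta$ be convolution with a smooth probability density supported in $\{|v|\le\delta\}$. It turns currents into smooth forms, commutes with $d$ and preserves averages.

\begin{lem}\label{lem:moll}
If $\omega\in\cE^\ell$, then $R_\delta\omega\to\omega$ in $\cB^\ell$ as $\delta\to0$.
\end{lem}
\begin{proof}
For small $v$ the translated leaves $\widetilde W+v$ are still bounded in $\cC^r$ and uniformly transverse to $E^u$. By the graph transform, their preimages under a fixed iterate $f^N$ satisfy the bounds that define $\Sigma$. Hence $f^{-N}(W+v)$ has a covering as in (F1), by a bounded number of leaves.\footnote{This is the usual stability of the spaces under a small perturbation of the map; see \cite[Remark 3.4 and Section 7]{GL06}, where $N=1$.}

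Let $\tau_v\omega=\omega(\cdot+v)$. Integrating $\partial^\alpha\tau_v f_*^N\omega$ over $W$ amounts, by the chain rule, to integrating derivatives of $\omega$ of order at most $|\alpha|$ over $f^{-N}(W+v)$. So the operators $\tau_vf_*^N$ are uniformly bounded on $\cB^\ell$, and so are their averages $R_\delta f_*^N$. These converge to $f_*^N$ on smooth forms, hence on all of $\cB^\ell$. Finally, $\cE^\ell=f_*^N\cE^\ell$.
\end{proof}

Let $\cZ^\ell=\cE^\ell\cap\ker d$ and $\cE^{-1}=\{0\}$. The next lemma is the main step.

\begin{lem}\label{lem:cohom}
The map $\cZ^\ell\to H^\ell$, $\omega\mapsto[\omega]$, is onto and its kernel is $d\cE^{\ell-1}$.
\end{lem}
\begin{proof}
Let $c$ be a constant form. Then $\Pi c\in\cZ^\ell$ and, by \eqref{eq:class},
\[
f_\sharp^n[c-\Pi c]=[f_*^n(c-\Pi c)]=O(\ve^n).
\]
All the eigenvalues of $f_\sharp$ have modulus larger than $\ve$, so $[\Pi c]=c$. Thus the map is onto.

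Clearly $d\cE^{\ell-1}$ lies in the kernel. Conversely, let $\omega\in\cZ^\ell$ with $[\omega]=0$. The form $R_\delta\omega$ is smooth and closed and has zero average, so $R_\delta\omega=d\eta_\delta$ for some smooth $\eta_\delta$. By Lemma \ref{lem:moll},
\[
\omega=\Pi\omega=\lim_{\delta\to0}\Pi\, d\eta_\delta=\lim_{\delta\to0}d\,\Pi\eta_\delta .
\]
The space $d\cE^{\ell-1}$ is finite dimensional, hence closed, so it contains $\omega$.
\end{proof}

\begin{proof}[{\bfseries End of the proof of Theorem \ref{thm:main}}]
Let $e_\ell(z)$ be the multiplicity of $z$ for $f_*$ on $d\cE^\ell$. We have isomorphisms $\cE^\ell/\cZ^\ell\simeq d\cE^\ell$ and $\cZ^\ell/d\cE^{\ell-1}\simeq H^\ell$, and both respect the action of $f$. Hence, for $|z|\ge\ve$,
\[
m_0=b_0+e_0,\qquad m_1=e_0+b_1+e_1,\qquad m_2=e_1+b_2 .
\]
This is (c). Together with (b) it gives \eqref{eq:spectra}, and the remaining assertions follow because $\ve<e^{-\htop}$.
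\end{proof}

\section{The measure of maximal entropy}\label{sec:mme}

We now prove Theorem \ref{thm:mixing}. The conjugacy replaces $f$ by $A$, and $g$ by $G=g\circ\Psi$. In general $G$ is only H\"older. However, $\Psi$ is monotone along the eigenlines of $A$, so $G$ has bounded variation along them. Its derivatives in these two directions are thus measures, and we apply SRB mixing to them.

\subsection{Densities on unstable curves}
We start with two classical properties.

\begin{lem}\label{lem:curve}
Let $W$ be a short unstable curve and $n\ge0$. With constants uniform in $W$:
\begin{enumerate}
\item[(i)] if $\rho$ is smooth, compactly supported in $W$ and $\int_W\rho=0$, then
\[
\left|\int_W\rho\,\phi\circ f^n\right|\le\Const\theta^n\|\rho\|_{\cC^1}\|\phi\|_{\cC^\gamma};
\]
\item[(ii)] if $B$ is a ball of radius $\delta$, then $W\cap f^{-n}B$ has length at most $\Const\delta$.
\end{enumerate}
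\end{lem}
\begin{proof}
Take uniformly smooth coordinates $(x,y)$ in which $W\subset\{x=0\}$ and $y$ is arc length on $W$. Let $h_\delta$ be the density of the measure $j_\delta(x)\rho(y)\,dx\,dy$, where $j_\delta$ is a mollifier. The leaves of $\Sigma$ are uniformly transverse to $W$, so $|h_\delta|+|\partial_yh_\delta|$ has integral at most $\Const\|\rho\|_{\cC^1}$ on each of them. The derivative along the leaf can be integrated by parts. Hence $\|h_\delta\|_{1,\gamma}\le\Const\|\rho\|_{\cC^1}$, and (i) follows from (F3) as $\delta\to0$.

For (ii), prolong $W$ to a fixed length and cut $f^nW$ into almost straight arcs, of length comparable to a fixed constant. The ball occupies a proportion at most $\Const\delta$ of each arc, and $f^{-n}$ has bounded distortion on each arc.
\end{proof}

\subsection{Fourier series}
Let $v_u,v_s$ be unit vectors in the unstable and stable directions of $A$, and $\partial_u,\partial_s$ the corresponding derivatives. For a distribution $\nu$, put $\|\nu\|_{-1}^2=\sum_{k\in\bZ^2\setminus\{0\}}|k|^{-2}|\hat\nu(k)|^2$. Let $\beta=e^{-\htop}\theta^{\gamma/4}$.

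\begin{lem}\label{lem:sob}
For smooth $g$, $G=g\circ\Psi$ and $n\ge0$,
\[
\|\partial_u(G\circ A^{-n})\|_{-1}+\|\partial_s(G\circ A^{n})\|_{-1}\le\Const\beta^n\|g\|_{\cC^2}.
\]
\end{lem}
\begin{proof}
Replacing $f$ by $f^{-1}$ exchanges the two terms, so we treat the first. By a fixed smooth partition of unity we may assume that $\|g\|_{\cC^2}\le1$ and that $G$ is supported inside a small parallelogram $\{x_0+tv_s+\tau v_u:|t|,|\tau|<c\}$. For each $t$, the map $\tau\mapsto\Psi(x_0+tv_s+\tau v_u)$ is a continuous monotone parametrisation of a short unstable curve $W_t$. Define signed measures by
\[
\nu_n(\phi)=|\det(v_s,v_u)|\int_{-c}^{c}dt\int_{W_t}\phi\circ\Psi^{-1}\circ f^n\;dg .
\]
A Stieltjes integration by parts in $\tau$ shows that $\nu_0=\partial_uG$. Since $\nu_n(\phi)=\nu_0(\phi\circ A^n)$,
\begin{equation}\label{eq:comm}
\partial_u(G\circ A^{-n})=\pm e^{-n\htop}\nu_n .
\end{equation}

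On $W_t$ the density of $dg$ is bounded in $\cC^1$, has compact support and has zero integral. As $\Psi^{\pm1}$ are $\gamma$-H\"older, the two parts of Lemma \ref{lem:curve} give
\begin{equation}\label{eq:two}
|\hat\nu_n(k)|\le\Const\theta^n|k|,\qquad |\nu_n|(B)\le\Const\delta^\gamma
\end{equation}
for all $k\ne0$ and all balls $B$ of radius $\delta$.

Let $K\ge1$, and let $\chi$ be the uniform probability density on the ball of radius $1/(10K)$ about $0$. Then $|\hat\chi(k)|\ge1/2$ for $|k|\le K$, so the second bound in \eqref{eq:two} yields
\[
\sum_{|k|\le K}|\hat\nu_n(k)|^2\le4\|\chi*\nu_n\|_{L^2}^2\le4\|\chi*\nu_n\|_{L^\infty}\|\chi*\nu_n\|_{L^1}\le\Const K^{2-\gamma}.
\]
We use this estimate on the dyadic shells of $\{|k|>K\}$, and the first bound in \eqref{eq:two} on $\{|k|\le K\}$. It follows that
\[
\|\nu_n\|_{-1}^2\le\Const\bigl(K^{-\gamma}+\theta^{2n}K^2\bigr).
\]
Choose $K=\theta^{-n/2}$ and apply \eqref{eq:comm}.
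\end{proof}

\begin{proof}[{\bfseries Proof of Theorem \ref{thm:mixing}}]
By density we may take $g,h$ smooth. Let $G=g\circ\Psi$ and $H=h\circ\Psi$. The eigenlines of $A$ are irrational, so $\bZ^2\setminus\{0\}$ is the disjoint union of the sectors
\[
S_j=\left\{k\;:\;e^{2j\htop}\le\frac{|k\cdot v_u|}{|k\cdot v_s|}<e^{2(j+1)\htop}\right\},\qquad j\in\bZ .
\]
Let $P_j$ be the orthogonal projector of $L^2$ onto the frequencies in $S_j$. Since $A^TS_j=S_{j+1}$, we have $\|P_j(G\circ A^n)\|_{L^2}=\|P_{j-n}G\|_{L^2}$.

On $S_0$ both $|k\cdot v_u|$ and $|k\cdot v_s|$ are comparable to $|k|$. Hence, for every $F\in L^2$,
\[
\|P_0F\|_{L^2}\le\Const\min\{\|\partial_uF\|_{-1},\|\partial_sF\|_{-1}\}.
\]
Lemma \ref{lem:sob} now gives, for all $j\in\bZ$,
\[
\|P_jG\|_{L^2}=\|P_0(G\circ A^{-j})\|_{L^2}\le\Const\beta^{|j|}\|g\|_{\cC^2},
\]
and likewise for $H$. By Parseval's identity,
\[
\begin{split}
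\left|\int G\circ A^n\,H\,dx-\int G\,dx\int H\,dx\right|
&\le\sum_{j\in\bZ}\|P_{j-n}G\|_{L^2}\|P_jH\|_{L^2}\\
&\le\Const(n+1)\beta^n\|g\|_{\cC^2}\|h\|_{\cC^2}.
\end{split}
\]
The left side is the correlation to be estimated. The theorem follows, with any $\kappa\in(\theta^{\gamma/4},1)$.
\end{proof}

\section{Conclusion and comparisons}\label{sec:comp}

In \cite{BKL} one constructs primitives of closed anisotropic currents. This requires a local Poincar\'e lemma with a gain of regularity, and then a \v Cech argument to glue the local primitives. Lemmata \ref{lem:moll} and \ref{lem:cohom} replace both steps. We also need neither the sharp growth rate of stable curves nor the identification of the leading eigenvector with the Margulis measure. On the other hand, we do not compute the cohomology of the full Banach spaces, which is of independent interest \cite{BKL,Ga}. Nor do we discuss the results of \cite{BKL} on interval maps.

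Regularising currents by averaging translations is de Rham's device \cite{dR}. Lemma \ref{lem:cohom} is the analogue for maps of \cite[Theorem 2.1]{DR}, which is set in microlocal Sobolev spaces. Resonances were related to cohomology for linear pseudo-Anosov maps in \cite{FGL}. What we add is the observation that mollification and finite dimensionality suffice.

Baladi \cite{Ba} factors the zeta function of $A$ into dynamical determinants. Her statement concerns the spectrum outside the open unit disc, although such a factorisation is another natural way to approach Theorem \ref{thm:main}(c). It rests on the identification of the zeros of the determinants with inverse eigenvalues \cite{BT}, a much deeper result than quasi-compactness. No traces or determinants appear here.

In \cite{Ba,BKL} the mixing rate is deduced from the spectrum of an operator whose essential spectral radius must first be brought below one. Forni's direct argument \cite{Fo} avoids this, but loses a factor $n^2$ instead of gaining $\kappa^n$. Section \ref{sec:mme} is direct and obtains the gain, from classical ingredients. The measure $\nu_0$ is the product of $dg$ with the Ruelle--Sullivan current \cite{RS}. The splitting of the frequencies along orbits of $A^T$ is the one that shows that $A$ has Lebesgue spectrum. Bounded variation was used in this circle of problems, through the Denjoy--Koksma inequality, by Carrand \cite{Ca}.

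\appendix
\section{Proof of Lemma \ref{lem:ess}}\label{app}

We follow the scheme of \cite[Section 6]{GL06}. It becomes shorter because we need no sharp growth rate and can let the lower order constants, denoted by $C_n$, depend on $n$.

Write $f_*^n\omega=(a_n\omega)\circ f^{-n}$, where $a_n$ is the $\ell$-th exterior power of $(Df^n)^{-T}$. Boundedness follows from the chain rule and (F1). Put $\varrho=\Lambda\lambda^{-\min\{p,q\}}$. We claim that, for smooth $\omega$ and $0\le k\le p$,
\begin{equation}\label{eq:LY}
|f_*^n\omega|_{k,q}\le\Const\varrho^n|\omega|_{k,q}+C_n\sum_{j<k}|\omega|_{j,q}+C_n\|\omega\|_{p-1,q+1}.
\end{equation}
Assume this and fix $n$. For $t>0$ small enough, the equivalent norm $\|\omega\|'=\sum_kt^k|\omega|_{k,q}$ satisfies
\[
\|f_*^n\omega\|'\le2\Const\varrho^n\|\omega\|'+C_n\|\omega\|_{p-1,q+1}.
\]
The last norm is compact relative to $\|\cdot\|'$ by (F2). Hennion's theorem \cite{He} therefore bounds the essential spectral radius of $f_*^n$ by $2\Const\varrho^n$. Taking $n$-th roots and letting $n\to\infty$ proves the lemma.

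To prove \eqref{eq:LY}, take $W$, $\vf$ and $|\alpha|=k$ as in \eqref{eq:norm}, and let $V=f^{-n}W$. We write $\approx$ for equality up to $C_n\sum_{j<k}|\omega|_{j,q}$.

\smallskip\noindent\emph{Only normal derivatives matter.} Let $J_n$ be the Jacobian of $f^n$ along $V$. By the chain rule,
\[
\int_W\vf\,\partial^\alpha f_*^n\omega\approx\int_V\vf\circ f^n\,J_n\,a_n\,D^k\omega(w_1,\dots,w_k),
\]
where each $w_i$ is $(Df^n)^{-1}e$ for a coordinate vector $e$. Let $\nu$ and $\nu_W$ be compatible unit normals to $f^{-n}\widetilde W$ and $\widetilde W$, and let $c_n=|(Df^n)^{-T}\nu|$. For every vector $e$,
\[
\langle\nu,(Df^n)^{-1}e\rangle=c_n\langle\nu_W\circ f^n,e\rangle .
\]
Taking $e\in E^u$ shows that $c_n\le\Const\lambda^{-n}$. Split each $w_i$ into its tangential and normal parts. A term containing a tangential derivative can be integrated by parts. This leaves $k-1$ derivatives of $\omega$ against a $\cC^{q+k-1}$ function, so the term is $\approx0$. Thus, with $\psi=\vf\,\nu_W^\alpha$ and $K_n=J_nc_n^ka_n$,
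\begin{equation}\label{eq:normal}
\int_W\vf\,\partial^\alpha f_*^n\omega\approx\sum_i\int_{V_i}\chi_i\;\psi\circ f^n\;K_n\,D^k\omega(\nu,\dots,\nu).
\end{equation}

\smallskip\noindent\emph{Distortion.} The curves $f^jV_i$, $0\le j\le n$, are bounded in $\cC^r$ and tangent to the stable cones. By the usual distortion estimate, the derivatives of $f^j|_{V_i}$ of orders $1,\dots,r$ are $O(\lambda^{-j})$. Each of $J_n,c_n,a_n$ is a product of $n$ factors $u_j\circ f^j$, with $u_j$ bounded in $\cC^{r-1}$ and $|u_j|$ bounded below. In the submultiplicative norm $\sum_{m<r}\|u^{(m)}\|_\infty/m!$, such a factor has size at most $(1+\Const\lambda^{-j})|u_j(f^jx)|$, for any chosen $x\in V_i$. Hence $\|K_n\|_{\cC^{r-1}(V_i)}\le\Const\lambda^{-kn}\|Df^{-1}\|_\infty^{2n}$. There are at most $\Const\|Df^{-1}\|_\infty^n$ leaves $V_i$, so
\begin{equation}\label{eq:K}
\sum_i\|K_n\|_{\cC^{r-1}(V_i)}\le\Const\Lambda^n\lambda^{-kn}.
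\end{equation}
For $k=p$, \eqref{eq:normal} and \eqref{eq:K} give \eqref{eq:LY}.

\smallskip\noindent\emph{The case $k<p$.} Put $s=q+k$ and parametrise $\widetilde W$ by arc length. Let $\psi_i$ be the Taylor polynomial of $\psi$, of degree $\lceil s\rceil-1$, at a point $y_i\in f^nV_i$. The function $y\mapsto(\psi-\psi_i)(y_i+\lambda^{-n}y)$ has $\cC^s$ norm $O(\lambda^{-sn})$ on bounded intervals, and $\lambda^n(f^n-y_i)$ is bounded in $\cC^r(V_i)$. Therefore
\[
\|(\psi-\psi_i)\circ f^n\|_{\cC^s(V_i)}\le\Const\lambda^{-sn}.
\]
By \eqref{eq:K}, the differences $\psi-\psi_i$ contribute at most $\Const\Lambda^n\lambda^{-qn}|\omega|_{k,q}$ to \eqref{eq:normal}. The polynomials $\psi_i$ give test functions bounded in $\cC^{q+1+k}$. Since $k\le p-1$, they contribute at most $C_n\|\omega\|_{p-1,q+1}$. This proves \eqref{eq:LY}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} V.~Baladi, \emph{There are no deviations for the ergodic averages of Giulietti--Liverani horocycle flows on the two-torus}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1907.03453.

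\bibitem{BT} V.~Baladi and M.~Tsujii, \emph{Dynamical determinants and spectrum for hyperbolic diffeomorphisms}, Contemp. Math. \textbf{469} (2008), 29--68.

\bibitem{BKL02} M.~Blank, G.~Keller and C.~Liverani, \emph{Ruelle--Perron--Frobenius spectrum for Anosov maps}, Nonlinearity \textbf{15} (2002), 1905--1973.

\bibitem{BKL} O.~Butterley, N.~Kiamari and C.~Liverani, \emph{Locating Ruelle--Pollicott resonances}, Nonlinearity \textbf{35} (2022); arXiv:2012.13145.

\bibitem{Ca} J.~Carrand, \emph{Logarithmic bounds for ergodic sums of certain flows on the torus: a short proof}, arXiv:2012.07481.

\bibitem{DR} N.~V.~Dang and G.~Rivi\`ere, \emph{Topology of Pollicott--Ruelle resonant states}, arXiv:1703.08037.

\bibitem{dR} G.~de Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem{FGL} F.~Faure, S.~Gou\"ezel and E.~Lanneau, \emph{Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math. \textbf{6} (2019), 811--877.

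\bibitem{Fo} G.~Forni, \emph{On the equidistribution of unstable curves for pseudo-Anosov diffeomorphisms of compact surfaces}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:2007.03144.

\bibitem{Fr} J.~Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. \textbf{14} (1970), 61--93.

\bibitem{Ga} D.~Galli, \emph{A cohomological approach to Ruelle--Pollicott resonances and speed of mixing of Anosov diffeomorphisms}, arXiv:2405.17045, version of May 2026.

\bibitem{GLP} P.~Giulietti, C.~Liverani and M.~Pollicott, \emph{Anosov flows and dynamical zeta functions}, Ann. of Math. \textbf{178} (2013), 687--773.

\bibitem{GL06} S.~Gou\"ezel and C.~Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 189--217.

\bibitem{He} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

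\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Ne} S.~Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 761--770.

\bibitem{RS} D.~Ruelle and D.~Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\end{thebibliography}

\end{document}
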